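\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title[Pair correlation on tori with flux]{The rate of convergence of the pair correlation on tori with flux in dimension three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marklof proved that the numbers $|x-\alpha|^d$, $x\in\Z^d$, have Poisson pair correlation under a Diophantine condition on $\alpha$. Str\"ombergsson and Vishe made this effective for $d=2$ and left the case $d\geq 3$ open. We give an effective version for every $d\geq3$, under the same hypotheses as Marklof, with a power saving when $\alpha$ is, for instance, algebraic. For almost every $\alpha$ we find the exact exponent of convergence for smooth test functions, and we reach the shortest windows in which an asymptotic formula can hold. The proofs rely on differencing, on successive minima and on a sieve.
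\end{abstract}

\maketitle

\section{Introduction}

\subsection{A general question}

Fix $\alpha\in\R^d$. The operator $(-i\nabla-\alpha)^2$ on $\R^d/2\pi\Z^d$ describes a free particle on a torus with Aharonov--Bohm flux $\alpha$. Its eigenvalues are
$$
s(x)=|x-\alpha|^2,\qquad x\in\Z^d .
$$
If $V_d$ is the volume of the unit ball, the numbers $X(x)=V_d\,s(x)^{d/2}$ have mean spacing one. For a bounded interval $J$, their pair correlation is
$$
R_2(J,N)=\frac1N\,\#\big\{(x,x'):\ x\neq x',\ N\leq X(x)\leq 2N,\ X(x)-X(x')\in J\big\}.
$$
The conjecture of Berry and Tabor~\cite{BT} predicts that, for typical $\alpha$, this tends to $|J|$, as it does for a Poisson process. When this is so, how fast is the convergence? And how far may $J$ shrink with $N$?

\subsection{Background}

Without flux, Poisson pair correlation is known for almost all flat tori by work of Sarnak~\cite{Sar} and VanderKam~\cite{VdK}. Explicit examples are due to Eskin, Margulis and Mozes~\cite{EMM} in dimension two, and to Kim, Marklof and Welsh~\cite{KMW} in dimension three.

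With flux, Marklof~\cite{M1,M2} proved that $R_2(J,N)\to|J|$ under explicit conditions; see also Margulis and Mohammadi~\cite{MM} for $d=2$. When $d\geq3$, the conditions in~\cite[Theorem 1.6]{M2} read
\begin{equation}\label{marklof}
1,\alpha_1,\dots,\alpha_d\ \text{are independent over }\Q,\qquad
\|q\alpha\|\gtrsim q^{-\gamma}\ \ (q\geq1)\ \text{ for some }\gamma<\frac1{d-2}.
\end{equation}
He also showed that the exponent $\frac{1}{d-2}$ cannot be increased. The proof goes through Ratner's theorem and provides no rate.

Building on~\cite{Str}, Str\"ombergsson and Vishe~\cite{SV} proved an effective equidistribution theorem in $\mathrm{SL}_2(\R)\ltimes(\R^2)^{\oplus d}$, and deduced a rate of convergence for $d=2$. They explain at the end of their introduction that this theorem does not appear to reach $d\geq3$: the horocycle over which one has to integrate becomes too long. An effective version of Marklof's theorem in these dimensions is left there as an open problem. They also ask, for $d=2$, for the best power saving that can hold with smooth test functions. We solve the first problem, and we answer the analogue of the second for $d\geq3$ and almost every $\alpha$.

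\subsection{Pair correlation with a rate for $d\geq3$}

We count pairs of lattice points of size $R$ whose eigenvalues differ by $O(1/T)$. As in~\cite{SV}, the weight may depend on the position of both points. For $F\in C_c^\infty(\R^d\times\R^d\times\R)$, set
\begin{align*}
\cN(F;R,T)&=\sum_{x\neq x'}F\Big(\frac{x+x'-2\alpha}{2R},\ \frac{x-x'}{R},\ T\big(s(x)-s(x')\big)\Big),\\
\cI(F;R,T)&=\iint F\Big(\frac zR,\ \frac uR,\ 2T\,u\cdot z\Big)\,dz\,du,\qquad\qquad \cE=\cN-\cI .
\end{align*}
Thus $\cI$ is obtained from $\cN$ on replacing sums by integrals, and it has order $R^{2d-2}/T$. The scale of the mean spacing is $T=R^{d-2}$, where $\cI$ has order $R^d$.

Throughout the paper $\beta=2\alpha$. The Diophantine nature of $\alpha$ is recorded by
$$
H(Y)=\min_{w\in\Z^d\setminus\{0\}}\max\big(|w|,\,Y\|w\cdot\beta\|\big),\qquad
H^*(Y)=\min_{q\geq1}\max\big(q,\,Y\|q\beta\|\big),\qquad
\Xi(Y)=\frac{Y^{d-2}}{H^*(Y)^{d-1}} .
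$$
Our first result makes no assumption on $\alpha$.

\begin{thm}\label{thmall}
Let $d\geq3$, $\epsilon>0$, and let $K\subset\R^{2d+1}$ be compact. There is $m=m(d,\epsilon)$ such that, for all $\alpha$, all $F$ supported in $K$, and all $R\geq2$, $1\leq T\leq R^d$,
$$
\frac{|\cE(F;R,T)|}{R^d}\lesssim_{K,\epsilon}\|F\|_{C^m}\bigg[\sum_{U\leq R}\frac UR\Big(\frac1{H(UT)^{2}}+R^\epsilon\,\Xi(UT)\Big)+\frac{R^\epsilon}{(RT)^{1/(d+1)}}+\frac{R^\epsilon}{T}\bigg],
$$
where $U$ runs over $1,2,4,\dots$.
\end{thm}

The function $H$ tends to infinity exactly when $1,\alpha_1,\dots,\alpha_d$ are independent over $\Q$. The following statement is therefore an effective form of Marklof's theorem.

\begin{cor}\label{coreff}
Let $d\geq3$, assume~\eqref{marklof}, and put $\eta=(d-1)\min\big(\frac1{d+1},\frac{1-(d-2)\gamma}{1+\gamma}\big)>0$. Then
\begin{equation}\label{effsmooth}
|\cE(F;R,R^{d-2})|\lesssim_{\alpha,K,\epsilon}\|F\|_{C^m}\,R^d\Big(H(R^{d-2})^{-2}+R^{-\eta+\epsilon}\Big).
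\end{equation}
If moreover $\|w\cdot\alpha\|\gtrsim|w|^{-\omega}$ for all $w\in\Z^d\setminus\{0\}$, the term $H(R^{d-2})^{-2}$ may be replaced by $R^{-2(d-1)/(\omega+1)}$. Finally, there is $c=c(d,\gamma)>0$ such that
$$
R_2(J,N)=|J|+O_{\alpha,J}\big(H(N^{1-2/d})^{-c}+N^{-c}\big).
$$
\end{cor}

If the $\alpha_j$ are algebraic and $1,\alpha_1,\dots,\alpha_d$ are independent over $\Q$, Schmidt's theorem~\cite{Sch} allows $\gamma=\frac1d+\epsilon$ and $\omega=d+\epsilon$. The saving in~\eqref{effsmooth} is then $R^{-\frac{d-1}{d+1}+\epsilon}$. For generic $\alpha$ this exponent can be doubled, and no more.

\begin{thm}\label{thmgen}
Let $d\geq3$. For almost every $\alpha\in\R^d$ the following holds.
\begin{itemize}
\item[(i)] For all $F$, $\epsilon>0$, $R\geq2$ and $1\leq T\leq R^d$,
$$
|\cE(F;R,T)|\lesssim_{\alpha,F,\epsilon}R^{d+\epsilon}\Big((RT)^{-\frac2{d+1}}+T^{-1}\Big).
$$
In particular $|\cE(F;R,R^{d-2})|\lesssim R^{\,d-\frac{2(d-1)}{d+1}+\epsilon}$.
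\item[(ii)] If $\theta>\frac{2(d-1)}{d+1}$, there is $F\in C_c^\infty$ for which $\cE(F;R,R^{d-2})$ is not $O(R^{d-\theta})$.
\end{itemize}
\end{thm}

\begin{rem}
By (i), the error is smaller than $R^{2d-2}/T$ by a power of $R$ whenever $1\leq T\leq R^{d-\epsilon}$. The Poisson law for pairs thus persists down to $R^{-2+\epsilon}$ times the mean spacing. This range is optimal. Indeed $|s(x)-s(x')|\geq\|(x-x')\cdot\beta\|$, so for almost every $\alpha$ the eigenvalues of size $O(R^2)$ are $\gtrsim R^{-d-\epsilon}$ apart.
\end{rem}

\begin{rem}
In terms of the number $N\sim R^d$ of eigenvalues, the exact rate is $N^{-\frac{2(d-1)}{d(d+1)}}$. For $d=3$ this is $N^{-1/3}$. It is always slower than the rate $N^{-1/2}$ of a true Poisson process.
\end{rem}

\subsubsection{The differencing argument}

We do not use homogeneous dynamics. Once $u=x-x'$ is fixed, $s(x)-s(x')$ is a linear function of $x'$, so that we are counting integer points on hyperplanes. Their number is predicted by the volume, unless $u$ lies in a rational plane of small height. This turns $\cN$ into a sum over the lattice of vectors
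$$
\Big(\frac uR,\ T(n-\beta\cdot u)\Big),\qquad (u,n)\in\Z^{d+1},
$$
with a weight which depends on $\gcd(u)$. The two kinds of terms resemble the two kinds of orbits in~\cite{SV}. The exceptional planes lead to Kloosterman sums there. Here $T$ is a power of $R$, and it is enough to bound their contribution in absolute value. This is carried out in Section~\ref{secdiff}.

\subsubsection{The counting argument}

In Section~\ref{seclattice} we estimate the lattice sum in terms of successive minima. Combining differencing with successive minima is Davenport's method~\cite{Dav}; see~\cite{DGGM} for its use on generic tori, together with the Borel--Cantelli lemma. The delicate point is the weight, which we expand by M\"obius inversion. The tail of this expansion is bounded for every $\alpha$ by passing to the dual lattice, and this gives Theorem~\ref{thmall} in Section~\ref{secall}. For generic $\alpha$ a first moment bound does better, and gives Theorem~\ref{thmgen}(i) in Section~\ref{secupper}. In Section~\ref{seclower} we prove (ii) by isolating the multiples of one short lattice vector.

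\subsection{What remains open}

We do not know whether algebraic $\alpha$ achieve the generic exponent. The test functions in Theorem~\ref{thmgen}(ii) depend on the direction of $x-x'$, and we do not prove optimality for test functions of the eigenvalues alone. When $d=2$, the mean spacing corresponds to $T=1$, where our bounds give no saving.

\subsection{Notations}
\begin{itemize}
\item $\|\cdot\|$ is the distance to $\Z$ or to $\Z^d$, and $\mu$ is the M\"obius function.
\item For $u\in\Z^d$, $\gcd(u)$ is the greatest common divisor of its entries, and $q\mid u$ means $u\in q\Z^d$. We call $u$ primitive if $\gcd(u)=1$.
\item $A\lesssim B$ means $|A|\leq CB$, and $A\sim B$ means $A\lesssim B\lesssim A$. Constants may depend on $d$, $\epsilon$, $m$ and the supports of the test functions. In Sections~\ref{secupper} and~\ref{seclower} they may also depend on $\alpha$.
\item In $R^{C\epsilon}$, the constant $C$ depends only on $d$. The integer $m$ is always large in terms of $d$ and $\epsilon$.
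\end{itemize}

\section{The exponents}

This section is heuristic, and nothing in it is used later. It describes two ways in which the eigenvalues can be correlated.

\begin{enumerate}
\item Let $w$ be primitive, with $\|w\cdot\alpha\|=\delta$. For each even $g\lesssim R/|w|$, there are about $R^{d-1}/|w|$ pairs with $x-x'=gw$ and $|s(x)-s(x')|=2g\delta$. If $RT\delta\lesssim|w|$, all these pairs are counted by $\cN$, and they number $R^d/|w|^2$. This is the source of the term $H^{-2}$.
\item Let $\|q\alpha\|=\delta$. Then all eigenvalues of size $O(R^2)$ lie within $O(R\delta/q)$ of a progression with step $1/q$. If $RT\delta\lesssim q$ and $q$ is much smaller than $T$, the number of pairs is inflated by a factor $T/q$. This is the source of the term $\Xi$, and of the restriction on $\gamma$ in~\eqref{marklof}.
\end{enumerate}
For generic $\alpha$, the shortest $w$ available in (1) has length about $(RT)^{1/(d+1)}$. One therefore expects an error of size $R^d(RT)^{-2/(d+1)}$.

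\section{From pairs of eigenvalues to a lattice sum}\label{secdiff}

\subsection{A family of lattices}

We use the following classical facts, for which see~\cite[Chapter VIII]{Cas}. Let a lattice have rank $k$ and successive minima $\lambda_1\leq\dots\leq\lambda_k$.
\begin{itemize}
\item Its covolume is $\sim\lambda_1\cdots\lambda_k$, and the first minimum of its dual is $\sim1/\lambda_k$.
\item Any ball of radius $\rho$ contains $\lesssim\prod_j(1+\rho/\lambda_j)$ of its points.
\item The sum of $|v|^{-m}$ over its nonzero vectors is $\lesssim\lambda_1^{-m}$ if $m>k$.
\end{itemize}

For $U,T\geq1$, put
$$
\Phi_{U,T}(u,n)=\Big(\frac uU,\ T(n-\beta\cdot u)\Big),\qquad \cL_{U,T}=\Phi_{U,T}(\Z^{d+1}),\qquad \Delta=\frac T{U^d}.
$$
The lattice $\cL=\cL_{U,T}$ has covolume $\Delta$, and its dual is
$$
\cL^*=\Big\{\Big(U(k+q\beta),\ \frac qT\Big):\ k\in\Z^d,\ q\in\Z\Big\}.
$$
From now on, $\lambda_j$ are the minima of $\cL$, and $\nu$ is the first minimum of $\cL^*$. Treating separately the vectors with $u=0$, or with $q=0$, we find
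\begin{equation}\label{minima}
\lambda_1\geq\min\Big(T,\frac{H(UT)}U\Big),\qquad \min\Big(U,\frac{H^*(UT)}T\Big)\leq\nu\leq U .
\end{equation}
The facts above also give
\begin{equation}\label{transfer}
\nu\lesssim\Delta^{-\frac1{d+1}},\qquad \frac1{\lambda_1\cdots\lambda_j}\lesssim\frac{\nu^{\,j-d-1}}{\Delta}\quad(1\leq j\leq d+1).
\end{equation}

\subsection{Statement of the results}

For $u\neq0$ with $\gcd(u)=g$, let $\varpi(u,n)=g$ if $n\equiv|u|^2\pmod{2g}$, and $\varpi(u,n)=0$ otherwise. For a function $A$ on $\R^d\times\R$, define
$$
S_{U,T}(A)=\sum_{u\neq0}\ \sum_{n\in\Z}\varpi(u,n)\,A\big(\Phi_{U,T}(u,n)\big),\qquad
D_{U,T}(A)=S_{U,T}(A)-\frac1{2\Delta}\int A .
$$
To a test function $F=F(y,p,\sigma)$ we attach
$$
A^F(p,\sigma)=\frac1{|p|}\int_{\{y:\ 2TR^2\,p\cdot y=\sigma\}}F(y,p,\sigma)\,dS(y),
$$
where $dS$ is the surface measure. Let $\Sigma$ be the projection of the support of $F$ to the variables $(p,\sigma)$. Let $\cP$ be the maximum, over two-dimensional rational subspaces $P\subset\R^d$, of
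$$
\#\big\{(u,n)\in(P\cap\Z^d)\times\Z:\ \Phi_{R,T}(u,n)\in\Sigma\big\}.
$$

\begin{prop}\label{propdiff}
Suppose that $F$ is supported in $K$, and that its derivatives in $y$ of order at most $m$ are $O(1)$. Then
$$
\cE(F;R,T)=R^{d-2}D_{R,T}(A^F)+O\big(R^{d-2+\epsilon}(1+\cP)\big).
$$
\end{prop}

\begin{lem}\label{lemplane}
If $\Sigma$ is covered by $\ell$ balls of radius $\rho$, then, with the minima of $\cL_{R,T}$,
$$
\cP\lesssim\ell\Big(1+\frac\rho{\lambda_1}+\frac{\rho^2}{\lambda_1\lambda_2}+\frac{\rho^3R^2}T\Big).
$$
\end{lem}

\begin{proof}
The image of $(P\cap\Z^d)\times\Z$ is a sublattice of $\cL_{R,T}$ of rank three. Its first two minima are at least $\lambda_1$ and $\lambda_2$, and its covolume is at least $T/R^2$.
\end{proof}

\subsection{Proof of Proposition~\ref{propdiff}}

Put $u=x-x'$, $z=x'+\frac u2-\alpha$ and $n=2u\cdot x'+|u|^2$. Then
$$
s(x)-s(x')=2u\cdot z=n-\beta\cdot u .
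$$
Only $O(R^d)$ pairs $(u,n)$ contribute to $\cN$, since $|u|\lesssim R$ and $T\geq1$. Fix one of them, and write $u=gw$ with $w$ primitive and $g\geq1$.

No $x'$ corresponds to $(u,n)$ unless $n\equiv|u|^2\pmod{2g}$. If this congruence holds, $z$ runs over a translate of $\Z^d\cap w^\perp$ inside the hyperplane $2u\cdot z=n-\beta\cdot u$. The lattice $\Z^d\cap w^\perp$ has covolume $|w|$. Its dual is the orthogonal projection of $\Z^d$ to $w^\perp$, whose first minimum is $h(w)/|w|$, where
$$
h(w)=\min\big\{|k\wedge w|:\ k\in\Z^d\setminus\R w\big\}\geq1 .
$$
By Poisson summation on the hyperplane, the contribution of $(u,n)$ to $\cN$ is
\begin{equation}\label{hyper}
R^{d-2}\,\varpi(u,n)\,A^F\big(\Phi_{R,T}(u,n)\big)+O\bigg(\frac{R^{d-1}}{|w|}\Big(\frac{|w|}{R\,h(w)}\Big)^m\bigg).
\end{equation}
The main terms add up to $R^{d-2}S_{R,T}(A^F)$. By the coarea formula, $\cI=R^{d-2}\cdot\frac{R^d}{2T}\int A^F$. It remains to sum the errors in~\eqref{hyper}.

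Those with $R\,h(w)>R^\epsilon|w|$ add up to $O(R^{2d-\epsilon m})=O(1)$. For the others, $|w|\geq R^{1-\epsilon}$ and $h(w)\lesssim R^\epsilon$. Each of these errors is $O(R^{d-2+\epsilon})$, because $|w|\lesssim R$. Moreover $u$ lies in a rational plane $P$ such that $P\cap\Z^d$ has covolume $O(R^\epsilon)$. A reduced basis of $P\cap\Z^d$ consists of vectors of length $O(R^\epsilon)$, so there are $O(R^{2d\epsilon})$ such planes. Each of them accounts for at most $\cP$ pairs $(u,n)$. The proposition follows on renaming $\epsilon$. \qed

\subsection{Removing the singularity}

The function $A^F$ is singular at $p=0$. Let $\chi\geq0$ be smooth, supported in $\{\frac12\leq|v|\leq2\}$, and such that $\sum_{U=1,2,4,\dots}\chi(u/U)$ is at most $1$ everywhere and equals $1$ for $|u|\geq1$. Set
$$
A_U(v,\sigma)=\chi(v)\,\frac UR\,A^F\Big(\frac{Uv}R,\sigma\Big)
=\frac{\chi(v)}{|v|}\int_{\{y:\ 2TRU\,v\cdot y=\sigma\}}F\Big(y,\frac{Uv}R,\sigma\Big)\,dS(y).
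$$
This vanishes unless $U\lesssim R$. It is supported in a fixed ball, it vanishes for $v=0$, and $\|A_U\|_{C^m}\lesssim\|F\|_{C^m}$ because $TRU\geq1$. The partition of unity misses the region $|u|<1$ of the integral $\cI$, which contributes $O(R^{d-1}/T)$. Hence, if $\|F\|_{C^m}\leq1$,
\begin{equation}\label{dyadic}
|\cE|\lesssim\sum_{U\lesssim R}\frac{R^{d-1}}U\,|D_{U,T}(A_U)|+R^{d-2+\epsilon}\Big(1+\frac1{\lambda_1}+\frac1{\lambda_1\lambda_2}+\frac{R^2}T\Big),
\end{equation}
where the minima in the last term are those of $\cL_{R,T}$.

\section{Lattice sum estimates}\label{seclattice}

\subsection{Statement of the results}

In this section $1\leq U\lesssim R$ and $1\leq T\leq R^d$, and we write $\Phi$ for $\Phi_{U,T}$. The function $A(v,\sigma)$ is smooth, is supported in a fixed ball, and vanishes for $v=0$.

\begin{prop}\label{proplattice}
If $\|A\|_{C^m}\lesssim1$, then
$$
|D_{U,T}(A)|\lesssim\frac1{\lambda_1^2}+R^\epsilon\Big(\frac{\nu^{1-d}}\Delta+\nu U\Big).
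$$
\end{prop}

To expand the weight $\varpi$, we introduce for $g,r\geq1$ the set
$$
L_{g,r}=\big\{(u,n)\in\Z^{d+1}:\ gr\mid u,\ \ n\equiv|u|^2\ (\mathrm{mod}\ 2g)\big\}.
$$
If $g\mid u$, then $|u|^2\equiv g(u_1+\dots+u_d)\pmod{2g}$. So $L_{g,r}$ is a lattice, of index $2g^{d+1}r^d$. It contains $2gr\Z^{d+1}$, and its elements satisfy $g\mid n$. Let $S_g$ be the part of $S_{U,T}(A)$ where $\gcd(u)=g$, and put
$$
E_{g,r}=\sum_{(u,n)\in L_{g,r}}A(\Phi(u,n))-\frac{\int A}{2g^{d+1}r^d\Delta},\qquad I_g=\frac{\int A}{2\zeta(d)\,g^d\Delta}.
$$
M\"obius inversion gives
\begin{equation}\label{mobius}
D_{U,T}(A)=\sum_{g\geq1}(S_g-I_g),\qquad S_g-I_g=g\sum_{r\geq1}\mu(r)E_{g,r}.
\end{equation}
The dual of $\Phi(L_{g,r})$ lies in $\frac1{2gr}\cL^*$. By Poisson summation, therefore,
\begin{equation}\label{poisson}
g\,|E_{g,r}|\lesssim\frac{\|A\|_{C^m}}{(gr)^d\Delta}\Big(\frac{gr}\nu\Big)^m .
\end{equation}
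This disposes of small $gr$. For large $gr$, we estimate the two terms of $E_{g,r}$ separately. For the integrals we note that, for any $Q>0$,
\begin{equation}\label{means}
\sum_{gr>Q}(gr)^{-d}\lesssim Q^{1-d}\log(2+Q).
\end{equation}
For the sums we use the next lemma, which is proved at the end of the section. Its point is that the summation over $r$ costs only a factor $R^\epsilon$.

\begin{lem}\label{lemsieve}
Let $B$ be a ball of radius $O(1)$ with arbitrary centre, let $G\geq1$, and let $1\leq Q\lesssim U$. Then
$$
\sum_{g\leq G}\ \sum_{r:\ Q\leq gr<2Q}g\cdot\#\big\{(u,n):\ gr\mid u,\ g\mid n,\ \Phi(u,n)\in B\big\}
\lesssim R^\epsilon\Big(GQ+\frac{G\nu^{-d}}\Delta+\frac{Q^{1-d}}\Delta\Big).
$$
\end{lem}

\subsection{Proof of Proposition~\ref{proplattice}}

We split the first sum in~\eqref{mobius} at $G_0=\nu R^{-\epsilon}$.

\bigskip\noindent\underline{The terms $g>G_0$.}
The $I_g$ add up to $O(G_0^{1-d}/\Delta)$. The points counted by $S_g$ are nonzero vectors of $g\cL$ in a fixed ball. There are none unless $g\lesssim1/\lambda_1$, and in that case there are $\lesssim\sum_{j=1}^{d+1}g^{-j}(\lambda_1\cdots\lambda_j)^{-1}$ of them. Hence
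$$
\sum_{g>G_0}|S_g|\lesssim\sum_{G_0<g\lesssim1/\lambda_1}\ \sum_{j=1}^{d+1}\frac{g^{1-j}}{\lambda_1\cdots\lambda_j}.
$$
The terms with $j=1$ give $O(\lambda_1^{-2})$. For $j\geq2$ we use~\eqref{transfer} and $1/\lambda_1\leq U$, and obtain
$$
O\Big(G_0^{2-j}\,\frac{\nu^{\,j-d-1}}\Delta\,\log R\Big)=O\Big(R^{C\epsilon}\,\frac{\nu^{1-d}}\Delta\Big).
$$

\bigskip\noindent\underline{The terms $g\leq G_0$.}
These occur only if $G_0\geq1$. We use the second identity in~\eqref{mobius}. By~\eqref{poisson}, the terms with $gr\leq G_0$ contribute $O(R^{-\epsilon m}/\Delta)$. This is $O(\nu^{1-d}/\Delta)$, since $\nu\lesssim R$.

For $gr>G_0$, the integrals contribute $O(R^{C\epsilon}\nu^{1-d}/\Delta)$ by~\eqref{means}. The sums over $L_{g,r}$ vanish unless $gr\lesssim U$, since $A$ vanishes for $v=0$. We apply Lemma~\ref{lemsieve} with $G=G_0$ and $Q=2^jG_0\lesssim U$, $j\geq0$. These sums then contribute
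$$
\lesssim R^{2\epsilon}\Big(G_0U+\frac{G_0\nu^{-d}}\Delta+\frac{G_0^{1-d}}\Delta\Big)\lesssim R^{C\epsilon}\Big(\nu U+\frac{\nu^{1-d}}\Delta\Big).
$$
Renaming $\epsilon$ completes the proof. \qed

\subsection{Proof of Lemma~\ref{lemsieve}}

We may assume $G\leq2Q$. Majorize $\mathbf 1_B$ by a translate of a fixed nonnegative Schwartz function whose Fourier transform has compact support. The lattice $\Phi(\{(u,n):gr\mid u,\ g\mid n\})$ has covolume $g^{d+1}r^d\Delta$. Its dual consists of the vectors $\xi/(gr)$, where
$$
\xi=\Big(U(k+q\beta),\frac qT\Big)\in\cL^*,\qquad r\mid q .
$$
By Poisson summation, the term of index $(g,r)$ in the lemma is
$$
\lesssim\frac1{Q^d\Delta}\,\#\big\{\xi\in\cL^*:\ |\xi|\lesssim Q,\ r\mid q\big\}.
$$

There are $O(1)$ vectors $\xi$ with $q=0$, because $Q\lesssim U$. There are $O(Q\log2Q)$ pairs $(g,r)$. These terms contribute $O(R^\epsilon Q^{1-d}/\Delta)$.

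If $q\neq0$, then $|q|\lesssim QT\lesssim R^{d+1}$, so that $q$ has $O(R^\epsilon)$ divisors $r$. There are at most $G$ values of $g$. The minima of $\cL^*$ are at least $\nu$ and their product is $\sim1/\Delta$, whence
$$
\#\{\xi\in\cL^*:\ |\xi|\lesssim Q\}\lesssim1+\Big(\frac Q\nu\Big)^d+Q^{d+1}\Delta .
$$
These terms therefore contribute $\lesssim R^\epsilon G\big(Q^{-d}/\Delta+\nu^{-d}/\Delta+Q\big)$. The lemma follows, as $G\leq2Q$. \qed

\section{From lattice sum estimates to pair correlation}\label{secall}

\subsection{Proof of Theorem~\ref{thmall}}

Normalize $\|F\|_{C^m}=1$, and insert Proposition~\ref{proplattice} in~\eqref{dyadic}. By~\eqref{minima} and~\eqref{transfer}, the three terms which arise at scale $U$ satisfy
\begin{align*}
\frac{R^{d-1}}U\cdot\frac1{\lambda_1^2}&\leq R^d\,\frac UR\,\frac1{H(UT)^2}+\frac{R^{d-1}}{UT^2},\\
\frac{R^{d-1}}U\cdot\frac{\nu^{1-d}}\Delta&\leq R^d\,\frac UR\,\Xi(UT)+\frac{R^{d-1}}T,\\
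\frac{R^{d-1}}U\cdot\nu U&\lesssim R^{d-1}\Big(\frac{R^d}T\Big)^{\frac1{d+1}}=R^d(RT)^{-\frac1{d+1}} .
\end{align*}
Consider now the last term of~\eqref{dyadic}. By~\eqref{transfer} we have $(\lambda_1\lambda_2)^{-1}\lesssim\nu^{1-d}/\Delta$, which is covered by the second line above with $U=R$. We also have $1+1/\lambda_1\lesssim R$, and $R^{d-1}\leq R^d(RT)^{-1/(d+1)}$ because $T\leq R^d$.

Finally, $H$ and $H^*$ are nondecreasing. So the terms with $R\leq U\lesssim R$ are dominated by that of the largest power of two not exceeding $R$. The theorem follows. \qed

\subsection{Proof of Corollary~\ref{coreff}}

Under~\eqref{marklof} we have $H^*(Y)\gtrsim Y^{1/(1+\gamma)}$. Hence $\Xi(Y)\lesssim Y^{-\tau}$, where $\tau=\frac{1-(d-2)\gamma}{1+\gamma}\in(0,1)$, and
$$
\sum_{U\leq R}\frac UR\,\Xi(UT)\lesssim(RT)^{-\tau},\qquad \sum_{U\leq R}\frac UR\,H(UT)^{-2}\lesssim H(T)^{-2}.
$$
Taking $T=R^{d-2}$ gives~\eqref{effsmooth}, since $d-2\geq\frac{d-1}{d+1}$. Under the additional hypothesis, $H(Y)\gtrsim Y^{1/(\omega+1)}$. As $\omega\geq d$ by Dirichlet's theorem, the second sum is then $O((RT)^{-2/(\omega+1)})$.

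We turn to $R_2$. Let $N=V_dR^d$ be large and $T=R^{d-2}$. In terms of the arguments $(y,p,\sigma)$ of $F$, write $a=|y+p/2|^2=s(x)/R^2$ and $b=|y-p/2|^2=s(x')/R^2$. Then
$$
X(x)=Na^{d/2},\qquad X(x)-X(x')=V_d\,\varrho(a,b)\,\sigma,\qquad \varrho(a,b)=\frac{a^{d/2}-b^{d/2}}{a-b}.
$$
The function $\varrho$ is smooth and positive for $a,b>0$. Let $f\in C_c^\infty((\frac12,3))$ and $h\in C_c^\infty(\R)$, and fix $f_1\in C_c^\infty((0,\infty))$ equal to $1$ on $[\frac14,4]$. For
$$
F=f(a^{d/2})\,f_1(b^{d/2})\,h\big(V_d\,\varrho(a,b)\,\sigma\big)
$$
we find
$$
\cN=\sum_{x\neq x'}f\Big(\frac{X(x)}N\Big)\,h\big(X(x)-X(x')\big),\qquad \cI=N\int f\int h .
$$
Choose nonnegative $f$ and $h$ which approximate $\mathbf 1_{[1,2]}$ and $\mathbf 1_J$ at scale $\delta$, first from above and then from below. Then $\|F\|_{C^m}\lesssim\delta^{-m}$. With $\epsilon=\eta/2$, \eqref{effsmooth} yields
$$
\big|R_2(J,N)-|J|\big|\lesssim\delta+\delta^{-m}\big(H(R^{d-2})^{-2}+R^{-\eta/2}\big).
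$$
It remains to optimize $\delta$, and to note that $H(R^{d-2})\sim H(N^{1-2/d})$. \qed

\section{Generic flux: the upper bound}\label{secupper}

\subsection{Preliminaries}

For a positive integer $C_0$ and $U,T,Q\geq1$, put
$$
W(U,T,Q)=\sum_{gr\geq Q}g\cdot\#\Big\{(u,n):\ 0<|u|\leq C_0U,\ \ gr\mid u,\ \ g\mid n,\ \ |n-\beta\cdot u|\leq\frac{C_0}T\Big\}.
$$

\begin{lem}\label{lemgeneric}
For almost every $\alpha$, and all $\epsilon>0$ and $C_0$,
\begin{itemize}
\item[(a)] $H(Y)\gtrsim Y^{\frac1{d+1}-\epsilon}$ and $H^*(Y)\gtrsim Y^{\frac d{d+1}-\epsilon}$ for $Y\geq1$;
\item[(b)] $W(U,T,Q)\lesssim(UT)^\epsilon\,U^dT^{-1}Q^{1-d}$ for $U,T,Q\geq1$;
\item[(c)] infinitely many primitive $w$ satisfy $\|w\cdot\alpha\|\leq|w|^{-d}$.
\end{itemize}
\end{lem}

\begin{proof}
By the Borel--Cantelli lemma, almost every $\beta$ satisfies $\|w\cdot\beta\|\gtrsim|w|^{-d-\epsilon}$ and $\|q\beta\|\gtrsim q^{-1/d-\epsilon}$. This gives (a).

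For (b), note that $W$ is $\Z^d$-periodic in $\beta$, and take $\beta$ uniform in $[0,1]^d$. If $u\neq0$ and $g\mid u$, then $\beta\cdot u$ is uniform modulo $g$. The expected number of admissible $n$ is thus $2C_0/(gT)$. By~\eqref{means},
$$
\int W\,d\beta\lesssim\frac1T\sum_{gr\geq Q}\Big(\frac U{gr}\Big)^d\lesssim\frac{U^d}T\,Q^{1-d}\log(2Q).
$$
Moreover $W=0$ unless $Q\leq C_0U$. Markov's inequality and the Borel--Cantelli lemma give (b) when $U,T,Q$ are powers of two. The general case follows because $W$ is monotone in each variable.

In (c), the events attached to nonparallel $w$ are pairwise independent on $[0,1]^d$, and the sum of their measures diverges. The second Borel--Cantelli lemma holds for pairwise independent events, and (c) follows.
\end{proof}

For the rest of the paper we fix $\alpha$ as in the lemma, and we write
$$
M=M(U,T)=\Delta^{-\frac1{d+1}}=\Big(\frac{U^d}T\Big)^{\frac1{d+1}}\leq U .
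$$
If $U\lesssim R$ and $T\leq R^d$, then~\eqref{minima} and (a) give
\begin{equation}\label{balanced}
\nu\gtrsim R^{-\epsilon}M,\qquad\text{and}\qquad\lambda_1\gtrsim R^{-\epsilon}M^{-1}\ \text{ if }M\geq1 .
\end{equation}

\subsection{Proof of Theorem~\ref{thmgen}(i)}

We estimate $D_{U,T}(A_U)=\sum_{g,r}g\,\mu(r)E_{g,r}$, splitting the sum at $gr=Q_0=MR^{-2\epsilon}$. By~\eqref{poisson} and~\eqref{balanced}, the terms with $gr\leq Q_0$ contribute $O(M^{d+1}R^{-\epsilon m})=O(M^2)$. By~\eqref{means} and Lemma~\ref{lemgeneric}(b), the others contribute
$$
\lesssim W\big(U,T,\max(1,Q_0)\big)+R^\epsilon\,\frac{Q_0^{1-d}}\Delta\lesssim R^{C\epsilon}M^2 .
$$
Since $M(U,T)^2/U$ is a positive power of $U$ for fixed $T$, the sum over $U$ in~\eqref{dyadic} is $O(R^{d-2+C\epsilon}M(R,T)^2)$.

We have $M(R,T)\geq1$. By~\eqref{balanced}, the last term of~\eqref{dyadic} is therefore
$$
O\Big(R^{d-2+C\epsilon}\Big(M(R,T)^2+\frac{R^2}T\Big)\Big).
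$$
As $M(R,T)^2=R^2(RT)^{-2/(d+1)}$, the first bound follows. The second is the case $T=R^{d-2}$, because $d-2\geq\frac{2(d-1)}{d+1}$ for $d\geq3$. \qed

\section{Generic flux: the lower bound}\label{seclower}

We now prove Theorem~\ref{thmgen}(ii). In this section
$$
U=R,\qquad T=R^{d-2},\qquad M=R^{\frac2{d+1}},\qquad \frac1\Delta=M^{d+1},\qquad \kappa=R^{-\delta},
$$
where $\delta>0$ is any sufficiently small constant, and $\epsilon$ is much smaller than $\delta$.

\bigskip\noindent\underline{Step 1: the test function.}
Take a long vector $w$ as in Lemma~\ref{lemgeneric}(c), and let $n_0$ be the integer nearest to $w\cdot\alpha$. Choose $R=|w|^{(d+1)/(d-1)}$, so that $M=R/|w|$. For every $g$,
\begin{equation}\label{ray}
\Phi_{R,T}(gw,2gn_0)=\frac gM\,v_0,\qquad v_0=\Big(\frac w{|w|},\ 2TM(n_0-w\cdot\alpha)\Big).
\end{equation}
The last coordinate of $v_0$ is at most $2R^{d-1}|w|^{-d-1}=2$ in absolute value.

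Cover the segment $\{tv_0:1\leq t\leq2\}$ by $O(1/\kappa)$ balls of radius $\kappa$, with $\kappa$-separated centres $v_i$ on the segment. Put
$$
F(y,p,\sigma)=f(y)\,b(p,\sigma),\qquad b=\sum_i\varphi\Big(\frac{\cdot-v_i}\kappa\Big).
$$
Here $f$ and $\varphi$ are fixed nonnegative smooth functions, equal to $1$ on the unit ball and supported in the ball of radius $2$. The function $F$ is supported in a fixed compact set $K$. Its derivatives in $y$ are $O(1)$, and $\|F\|_{C^k}\lesssim_k\kappa^{-k}$ for all $k$.

Let $A=A^F$. Since $|p|\sim1$ on the support of $b$,
$$
A\sim b,\qquad 0\leq A\lesssim1,\qquad\int A\lesssim\kappa^d,\qquad\|A\|_{C^m}\lesssim\kappa^{-m}.
$$
We have $R^2/T\leq M^2$, as $d\geq3$, and $\kappa M\geq1$. Lemma~\ref{lemplane} and~\eqref{balanced} then give $\cP\lesssim R^{C\epsilon}\kappa M^2$. By Proposition~\ref{propdiff},
\begin{equation}\label{reduction}
\cE(F;R,T)=R^{d-2}\big(D_{R,T}(A)+O(R^{C\epsilon}\kappa M^2)\big).
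\end{equation}
We split the first sum in~\eqref{mobius} at $G=\kappa^{1+1/d}M$.

\bigskip\noindent\underline{Step 2: the terms $g>G$.}
All the $S_g$ are nonnegative. If $g$ is even, then $\varpi(gw,2gn_0)=g$. By~\eqref{ray}, we thus have $S_g\gtrsim M$ for every even $g\in[M,2M]$. On the other hand,
$$
\sum_{g>G}I_g\lesssim\kappa^dM^{d+1}G^{1-d}=\kappa^{1/d}M^2 .
$$
Therefore $\sum_{g>G}(S_g-I_g)\gtrsim M^2$ once $R$ is large.

\bigskip\noindent\underline{Step 3: the terms $g\leq G$.}
We bound $\sum_{g\leq G}\sum_rg\,|E_{g,r}|$. Set $Q_0=\kappa MR^{-2\epsilon}$ and $Q_1=\kappa^{-1/(2d)}M$.
\begin{itemize}
\item By~\eqref{poisson} and~\eqref{balanced}, the terms with $gr\leq Q_0$ contribute $O(M^{d+1}R^{-\epsilon m})=O(1)$.
\item By~\eqref{means}, the integrals with $gr>Q_0$ contribute
$$
\lesssim R^\epsilon\kappa^dM^{d+1}Q_0^{1-d}\lesssim R^{C\epsilon}\kappa M^2 .
$$
\item By Lemma~\ref{lemgeneric}(b), the sums over $L_{g,r}$ with $gr\geq Q_1$ contribute
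$$
\lesssim R^{C\epsilon}M^{d+1}Q_1^{1-d}=R^{C\epsilon}\kappa^{\frac{d-1}{2d}}M^2 .
$$
\item For the sums with $Q_0<gr<Q_1$, we apply Lemma~\ref{lemsieve} to each of the $O(1/\kappa)$ balls which support $b$, with $(\kappa R,T/\kappa)$ in place of $(U,T)$. This is allowed, since $Q_1\leq\kappa R$ and $T/\kappa\leq R^d$ for small $\delta$. The change of parameters replaces $\cL$ by $\kappa^{-1}\cL$, hence $\Delta$ by $(\kappa M)^{-d-1}$ and $\nu$ by $\kappa\nu$, and it turns the balls into balls of radius $2$. Summing over dyadic $Q$, we get a contribution
$$
\lesssim\frac{R^{C\epsilon}}\kappa\big(GQ_1+G\kappa M+\kappa^2M^2\big)\lesssim R^{C\epsilon}\kappa^{\frac1{2d}}M^2 .
$$
\end{itemize}
Since $\epsilon$ is much smaller than $\delta$, the total is $o(M^2)$.

\bigskip\noindent\underline{Step 4: conclusion.}
By~\eqref{reduction} and Steps 2 and 3, there are arbitrarily large $R$, and functions $F_R$ supported in $K$, such that
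\begin{equation}\label{omega}
\cE(F_R;R,R^{d-2})\gtrsim R^{d-2}M^2=R^{\,d-\frac{2(d-1)}{d+1}},\qquad\|F_R\|_{C^k}\lesssim_kR^{\delta k}.
\end{equation}
Let $\theta>\frac{2(d-1)}{d+1}$, and suppose that $\cE(F;R,R^{d-2})=O_F(R^{d-\theta})$ for every smooth $F$ supported in $K$. The maps
$$
F\mapsto R^{\theta-d}\,\cE(F;R,R^{d-2}),\qquad R\geq2,
$$
are continuous linear forms on the Fr\'echet space of such functions, and they are pointwise bounded. By the Banach--Steinhaus theorem, there is $k$ such that
$$
|\cE(F;R,R^{d-2})|\lesssim\|F\|_{C^k}R^{d-\theta}
$$
for all such $F$ and all $R\geq2$. This contradicts~\eqref{omega} if we take $\delta$ so small that $\delta k<\theta-\frac{2(d-1)}{d+1}$. \qed

\end{document}
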